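\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Gardner capacity for arbitrarily correlated memories in an autoassociative network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the storage law of \cite{kropff}, obtained by mean field methods for statistically independent neurons, to patterns on which no statistical assumption is made. Take any $p$ binary patterns on $N$ neurons, each activating at most a fraction $a$ of them. We prove that, once at most $p$ neurons are removed, all the patterns are exact fixed points of a threshold network with no self-connections and no added units, whose mean number $C$ of connections per neuron obeys $C/p\le a\,(2+\sqrt{2\ln(1/a)})^2+p/N+o(1)$ at fixed $a$. If $p\ln N\ll N$, removing a vanishing fraction of the neurons also gives symmetric weights and the correction of a diverging number of errors. In this regime every set of sparse patterns reaches the capacity $p/C\simeq 1/(2a\ln(1/a))$ that Gardner found for independent patterns, while the earlier guarantee for arbitrary patterns was $p/C$ of order one. The connections have to be chosen according to the patterns. We show that this cannot be avoided, and that the removal of neurons and the restriction $p=O(N)$ cannot be avoided either.
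\end{abstract}

\section{Introduction}

An autoassociative network holds its memories as stable states of a recurrent dynamics \cite{hopfield}. Its efficiency is measured by the number $p$ of patterns that it stores with $C$ connections per neuron. For independent patterns with a small fraction $a$ of active neurons, the best weights on a given wiring achieve $p/C\simeq1/(2a\ln(1/a))$ \cite{gardner}. A Hebbian rule reaches the same value if a few errors are tolerated \cite{tsodyks}. Sparse coding thus allows many more patterns than connections per neuron.

Whether this advantage survives correlations has been studied one model at a time. Examples are hierarchical patterns \cite{parga}, spatially or serially correlated patterns \cite{monasson,lowe} and, recently, groups of noisy copies of independent ancestors \cite{stojnic,callegaris}. Rules that use the mean activity of the pre-synaptic neuron were proposed in \cite{minai,kt} and compared numerically with other rules in \cite{lansner}. The closest work is that of Kropff \cite{kropff}, who derived mean field equations for such a rule at any level of dilution. He concluded that, with suitably modulated weights, the connectivity needed to retrieve a pattern is proportional to $p$ times its information, for any distribution of popularity across neurons. His derivation treats different neurons as statistically independent. At the other extreme, the projection rule \cite{personnaz,kanter} and its sparsely connected variants \cite{liu} need no model of the patterns. They rest on linear algebra, which guarantees storage with $p$ inputs per neuron and gains nothing from sparse coding. To our knowledge, no better guarantee was available for arbitrary patterns. Selecting the connections is known to raise the capacity per synapse for random patterns \cite{bouten,chechik,knoblauch}. Pruning by sampling has been analyzed for restricted classes of linear and rectified-linear networks \cite{moore} and tested on trained networks \cite{senthil}.

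The feature norms \cite{mcrae} that motivated \cite{kropff} are far from having independent neurons: a concept with feathers is very likely to have a beak. We therefore ask for a statement that holds for every set of patterns. We prove that, if the network may choose its connections and discard a few neurons, the advantage of sparse coding is always available, with Gardner's constant. This lowers the guaranteed connectivity from $p$ to about $2pa\ln(1/a)$.

In section \ref{model} we define the network and explain the idea. In section \ref{analysis} we show how to prune a weight matrix without a single error of retrieval. In section \ref{storage} we apply this to arbitrary patterns, and we examine which of the conditions are necessary.

\section{The model}
\label{model}

The network has $N$ binary neurons $\sigma_i\in\{0,1\}$, updated according to
\begin{equation}
\sigma_i\leftarrow\Theta[h_i-U],\qquad h_i=\sum_{j}J_{ij}\sigma_j,\qquad J_{ii}=0,
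\end{equation}
where $\Theta[x]$ is $1$ for $x>0$ and $0$ otherwise. This is the zero temperature dynamics of \cite{kropff}. The patterns $\xi^\mu\in\{0,1\}^N$, $\mu=1,\dots,p$, are given. Our only hypothesis is
\begin{equation}
\sum_{j}\xi_j^\mu\le aN\quad\text{for all }\mu, \label{eq:sparse}
\end{equation}
with $0<a<1$ and $aN\ge1$. The activity may differ from one pattern to another. We write $\xi_i\in\{0,1\}^p$ for the responses of neuron $i$ across patterns, and $h_i^\mu$ for its field when $\sigma=\xi^\mu$.

Following one of the remedies discussed in \cite{kropff}, we allow neurons to be \emph{removed}. The network and the patterns are then restricted to the remaining neurons. The patterns are \emph{stored} if all of them are exact fixed points. The connectivity $C$ is the number of non-zero entries of $J$ divided by the original $N$, and $\alpha=p/C$ is the load. We do not allow neurons to be added or given a new role, since one unit dedicated to each pattern would make the problem easy. Self-connections, which can stabilize any state, are excluded for the same reason.

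In \cite{kropff} the wiring is random, and the weights are Hebbian and modulated by the popularity $a_j=p^{-1}\sum_\mu\xi_j^\mu$. The predicted minimal connectivity is
\begin{equation}
C_{min}\propto I_f\,p \label{eq:kropff}
\end{equation}
up to logarithms, where $I_f$ is the mean of $a_j(1-a_j)$ over the neurons active in the retrieved pattern. The noise in that analysis comes from the other patterns, and independence is what keeps its variance small.

We let the noise come from the pruning instead. Suppose that a dense matrix $W$ satisfies $W\xi^\mu=\xi^\mu$ for all $\mu$. Keep each entry with probability $\pi_{ij}=LaNW_{ij}^2$ and divide it by $\pi_{ij}$, as in element-wise matrix sparsification \cite{achlioptas,drineas}. The mean field is unchanged, and by Eq.~\ref{eq:sparse} its variance is at most
\begin{equation}
\sum_j\xi_j^\mu\,W_{ij}^2/\pi_{ij}\le 1/L,
\end{equation}
whatever the correlations. If $W$ is the projector onto the patterns then $\sum_{ij}W_{ij}^2\le p$, so that $C\le Lpa$ on average. A gaussian noise of variance $1/L$ exceeds a threshold near $1$ with probability about $e^{-L/2}$, which equals $a$ when $L=2\ln(1/a)$.

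This argument is only a guide. It leaves errors, it assumes gaussian tails, and it uses the diagonal of $W$. The next two sections remove these three defects.

\section{Worst-case analysis for the stability of retrieval}
\label{analysis}

We first show that the errors of random pruning can be traded for extra synapses, at a cost proportional to a gaussian estimate of their number. The method belongs to discrepancy theory \cite{spencer,lovett}. The combination of linear constraints with concentration is due to \cite{bansal}, potentials like ours appear in \cite{blv}, and sparse approximation by such methods is studied in \cite{reis}. We need the exact constant in the exponent, so we give a full proof.

\begin{lemma}\label{lem:round}
Let $\pi\in[0,1]^n$, $0<\delta<1$ and $\beta,v,T>0$. Let $e^1,\dots,e^{m_0}\in\mathbb R^n$ be arbitrary, and let $b^1,\dots,b^m\in\mathbb R^n$ satisfy $|b^s_k|\le\beta$ and $\sum_k\pi_k(b_k^s)^2\le v$. Then there is $z\in[0,1]^n$ with $e^t\cdot(z-\pi)=0$ for all $t$ and $b^s\cdot(z-\pi)\le T$ for all $s$, whose number of non-zero entries is at most
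\begin{equation}
\sum_k\pi_k+\frac{m_0+m\,e^{-E}+2}{\delta},\qquad E=\frac{(1-\delta)\,T^2}{2v\,(1+\beta T/2v)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=T/2v$, $\theta=(1+\kappa\beta)^2/(1-\delta)$ and $\lambda=2\kappa/\theta$, so that $\lambda T/2=E$. Define
\begin{equation}
Y_s(z)=b^s\cdot(z-\pi)+\kappa\sum_k(b_k^s)^2z_k(1-z_k),\qquad \Phi(z)=\sum_se^{\lambda Y_s(z)}.
\end{equation}
Each $Y_s$ is concave and $Y_s(\pi)\le T/2$. On the cube, $Y_s(z)\ge b^s\cdot(z-\pi)$ and $|\partial_kY_s|\le(1+\kappa\beta)|b_k^s|$.

Let $Z$ be the set of $z\in[0,1]^n$ that satisfy the $m_0$ equalities together with
\[
\sum_kz_k=\sum_k\pi_k,\qquad Y_s(z)\le T\ \text{ for all }s,\qquad \Phi(z)\le\Phi(\pi).
\]
This set is compact and contains $\pi$. Choose $z\in Z$ of largest Euclidean norm. At most $\sum_k\pi_k$ of its entries equal $1$, so it remains to bound the number $f$ of entries in $(0,1)$. Call $s$ tight if $Y_s(z)=T$. Since $\Phi(z)\le me^{\lambda T/2}$, the number $m_1$ of tight indices is at most $me^{-E}$.

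Restricted to the $f$ fractional coordinates, the Hessian of $\Phi$ at $z$ is $\lambda^2A-2\lambda\kappa D$, where $D$ is diagonal and
\[
A=\sum_se^{\lambda Y_s}\,\nabla Y_s\nabla Y_s^{\top},\qquad D_{kk}=\sum_se^{\lambda Y_s}(b_k^s)^2 .
\]
The function $\Phi$ does not depend on the coordinates with $D_{kk}=0$. On the other fractional coordinates, $D^{-1/2}AD^{-1/2}$ is positive semidefinite with diagonal entries at most $(1-\delta)\theta$. Hence at least a fraction $\delta$ of its eigenvalues are smaller than $\theta$. If $y\ne0$ is $D^{-1/2}$ times a combination of the corresponding eigenvectors, then
\[
y^\top(\lambda^2A-2\lambda\kappa D)\,y<\lambda(\lambda\theta-2\kappa)\,y^\top Dy=0 .
\]
Adding the coordinates with $D_{kk}=0$, we obtain a space of dimension at least $\delta f$. Along each of its directions, $\Phi$ is constant or has a negative second derivative.

Suppose that $\delta f>m_0+m_1+2$. Then this space contains a $y\neq0$ orthogonal to all $e^t$, to $(1,\dots,1)$, to $\nabla\Phi$, and to $\nabla Y_s$ for all tight $s$. For small $r>0$ both points $z\pm ry$ lie in $Z$. Indeed, they stay in the cube and keep the equalities, $\Phi$ does not increase, the tight $Y_s$ do not increase by concavity, and the other $Y_s$ stay below $T$ by continuity. One of the two points has a larger norm than $z$, a contradiction. Therefore $f\le(m_0+m_1+2)/\delta$.
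\end{proof}

We now return to the network. Fix $0<\epsilon\le1/16$, set
\begin{equation}
\omega=(1+18\epsilon)\sqrt{2\ln(1/a)},\qquad L=\omega(2+\omega), \label{eq:omega}
\end{equation}
and take any $M\ge L/\epsilon$. Let $W$ be a real matrix whose columns are indexed by the remaining neurons and whose rows are indexed by some or all of them. Assume that, for all rows $i$ and all $\mu$,
\begin{equation}
W_{ii}=0,\qquad\Big|\sum_jW_{ij}\xi_j^\mu-\xi_i^\mu\Big|\le2\epsilon, \label{eq:approx}
\end{equation}
and write $Q=\sum_{ij}W_{ij}^2$.

First delete the entries with $|W_{ij}|\le\epsilon/(aN)$. By Eq.~\ref{eq:sparse}, every field is still within $3\epsilon$ of $\xi_i^\mu$. To each surviving entry assign
\begin{equation}
\pi_{ij}=\min\{1,\;LaNW_{ij}^2+M|W_{ij}|\}.
\end{equation}
The sum of $|W_{ij}|$ over surviving entries is at most $N\sqrt Q$ by the Cauchy--Schwarz inequality. It is also at most $aNQ/\epsilon$, because the small entries are gone. Hence
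\begin{equation}
\sum_{ij}\pi_{ij}\le LaNQ+MN\min\{\sqrt Q,\;aQ/\epsilon\}. \label{eq:sumpi}
\end{equation}

Entries with $\pi_{ij}=1$ are kept as they are. For the other surviving entries we set $J_{ij}=z_{ij}W_{ij}/\pi_{ij}$, with variables $z_{ij}\in[0,1]$. If $W$ is symmetric we use one variable for each pair $\{i,j\}$. This changes $h_i^\mu$ by $b^{i\mu}\cdot(z-\pi)$, where $b^{i\mu}$ has components $\xi_j^\mu W_{ij}/\pi_{ij}$ on the variables of row $i$ and vanishes elsewhere. These components are at most $1/M$ in modulus, and
\[
\sum_j\pi_{ij}\,(b^{i\mu}_{j})^2\le\sum_j\frac{\xi_j^\mu}{LaN}\le\frac1L .
\]

We apply Lemma \ref{lem:round} with $\beta=1/M$, $v=1/L$, $T=1-8\epsilon$ and $\delta=2/(2+\omega)$. The pairs $(i,\mu)$ with $\xi_i^\mu=1$ give the equalities, so $m_0\le paN$. The pairs with $\xi_i^\mu=0$ give the inequalities, so $m\le pN$. Since $(1-\delta)L=\omega^2$ and $\beta T/2v\le\epsilon$,
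\[
E\ge\left[\frac{(1+18\epsilon)(1-8\epsilon)}{1+\epsilon}\right]^2\ln\frac1a\ge\ln\frac1a ,
\]
where the last step uses $\epsilon\le1/16$. Thus $me^{-E}\le paN$. Each variable controls at most two entries of $J$, so $J$ has at most $\sum_{ij}\pi_{ij}+(2/\delta)(2paN+2)$ non-zero entries. Active neurons keep a field of at least $1-3\epsilon$, and silent neurons have a field of at most $3\epsilon+T=1-5\epsilon$. With Eq.~\ref{eq:sumpi}, this proves the following.

\begin{lemma}\label{lem:prune}
If $W$ satisfies Eq.~\ref{eq:approx}, there is a matrix $J$ of the same shape, with zero diagonal and symmetric if $W$ is, such that
\[
h_i^\mu\ge1-3\epsilon\ \text{ if }\xi_i^\mu=1,\qquad h_i^\mu\le1-5\epsilon\ \text{ if }\xi_i^\mu=0,\qquad |J_{ij}|\le\max\{|W_{ij}|,1/M\}.
\]
Its number of non-zero entries is at most
\begin{equation}
LaNQ+2(2+\omega)(paN+1)+MN\min\{\sqrt Q,\;aQ/\epsilon\}. \label{eq:count}
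\end{equation}
\end{lemma}

With the threshold $U=1-4\epsilon$, every row of $J$ therefore gives the right output in every pattern, with margin $\epsilon$. The identity $L+2(2+\omega)=(2+\omega)^2$ produces the leading term of the bounds below.

\section{The storage of arbitrary patterns}
\label{storage}

It remains to find a matrix $W$ with zero diagonal and with $Q$ not much larger than $p$. We do this in two ways. We then give a local version of the second construction, and finally we study the limits of the results.

\subsection{Removing linearly independent neurons}

Remove every neuron whose response vector $\xi_i$ is not a linear combination of the others. Such vectors are linearly independent, so there are at most $p$ of them. They appear in no linear relation among the response vectors. Consequently each remaining $\xi_i$ is a combination of other remaining vectors, and at most $p$ of these are needed.

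Let $P$ be the orthogonal projector onto the span of the restricted patterns, and put $\tau_i=P_{ii}$. Then
\begin{equation}
\sum_i\tau_i\le p,\qquad\sum_{j\ne i}P_{ij}\xi_j^\mu=(1-\tau_i)\,\xi_i^\mu,\qquad\sum_{j\neq i}P_{ij}^2=\tau_i(1-\tau_i).
\end{equation}
Call neuron $i$ heavy if $\tau_i>p/(p+LaN)$, and light otherwise.

A heavy neuron is given its exact linear representation. Its field is then $\xi_i^\mu$, and it uses at most $p<(p+LaN)\tau_i$ synapses.

For the light neurons put $W_{ij}=P_{ij}/(1-\tau_i)$ for $j\ne i$. These rows satisfy Eq.~\ref{eq:approx} with no error, and
\[
LaN\sum_jW_{ij}^2=LaN\,\frac{\tau_i}{1-\tau_i}\le(p+LaN)\,\tau_i .
\]
We prune them by Lemma \ref{lem:prune} with $M=L/\epsilon$. The synapses of the heavy neurons and the first term of Eq.~\ref{eq:count} add up to at most $p(p+LaN)$. For $p\le N$ we also have $Q\le p\,(1+1/(La))$. Dividing the total by $N$ gives our first result.

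\begin{theorem}\label{thm:fixed}
Let $0<\epsilon\le1/16$ and let $\omega$ be given by Eq.~\ref{eq:omega}. Any $p\le N$ patterns obeying Eq.~\ref{eq:sparse} can be stored, after removing at most $p$ neurons, with
\begin{equation}
C\le pa\,(2+\omega)^2+\frac{p^2}{N}+K\sqrt p,
\end{equation}
where $K$ depends only on $a$ and $\epsilon$.
\end{theorem}

Letting $p\to\infty$ at fixed $a$, with $\epsilon\to0$ slowly, we obtain uniformly over all sets of patterns
\begin{equation}
\frac1\alpha\le a\left(2+\sqrt{2\ln(1/a)}\right)^2+\frac pN+o(1). \label{eq:main}
\end{equation}
This covers the non diluted regime, in which $p$, $C$ and $N$ grow in proportion.

The distribution of popularity does not appear in Eq.~\ref{eq:main}. In particular, the power-law tails identified in \cite{kropff} as the worst case cost nothing. To compare with Eq.~\ref{eq:kropff}, suppose that all patterns have exactly $aN$ active neurons and that all $a_j\le1/2$. The mean of $I_f$ over patterns is then $(aN)^{-1}\sum_ja_j^2(1-a_j)\ge a/2$, and heavy tails can make it much larger. So, up to a factor of order $\ln(e/a)$, the first term of Eq.~\ref{eq:main} never exceeds the mean of $I_f$.

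\subsection{Removing neurons with large self-weights}

Fixed points need not attract. To obtain basins, and symmetric weights, we remove more neurons. For a given set of remaining neurons, let $X$ be the matrix with columns $\xi_i$. Then $S=X^\top X$ is the plain Hebbian matrix, $S_{ij}=\sum_\mu\xi_i^\mu\xi_j^\mu$. Define
\begin{equation}
G=I+XX^\top,\qquad V=S(I+S)^{-1}=X^\top G^{-1}X,\qquad\tau_i=V_{ii}=\xi_i^\top G^{-1}\xi_i .
\end{equation}
Up to normalization, $V$ is the regularized projection rule of \cite{dotsenko,fachechi}. It is symmetric, has rank at most $p$, and has eigenvalues in $[0,1)$. Hence
\begin{equation}
\sum_{ij}V_{ij}^2\le p,\qquad\sum_jV_{ij}^2\le\tau_i,\qquad|V_{ij}|\le\sqrt{\tau_i\tau_j}. \label{eq:V}
\end{equation}
Moreover $XV=X-G^{-1}X$, and $\|G^{-1}\xi_i\|^2\le\tau_i$ because $G\succeq I$. It follows that
\begin{equation}
\Big|\sum_jV_{ij}\xi_j^\mu-\xi_i^\mu\Big|\le\sqrt{\tau_i}\quad\text{for all }\mu. \label{eq:res}
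\end{equation}

Fix $u>0$. As long as some neuron has $\tau_i>u$, remove one such neuron and recompute $V$. We count the removals by a determinant argument familiar from online row sampling \cite{cohen}. Each removal multiplies $\det G$ by $1-\tau_i<e^{-u}$. Initially $\det G\le(1+aN)^p$, by Hadamard's inequality and Eq.~\ref{eq:sparse}, and $\det G\ge1$ at all times. The process therefore stops after at most
\begin{equation}
\frac pu\,\ln(1+aN) \label{eq:removed}
\end{equation}
removals. Let $W$ be the final $V$ with its diagonal set to zero. By Eqs.~\ref{eq:V} and \ref{eq:res},
\begin{equation}
Q\le p,\qquad\sum_jW_{ij}^2\le u,\qquad|W_{ij}|\le u,\qquad\Big|\sum_jW_{ij}\xi_j^\mu-\xi_i^\mu\Big|\le\sqrt u+u. \label{eq:W}
\end{equation}

Given an integer $R\ge1$, choose $u=\epsilon^2/R$, so that Eq.~\ref{eq:approx} holds. Apply Lemma \ref{lem:prune} with $M=(L+2R)/\epsilon$. All the weights then satisfy $|J_{ij}|\le\epsilon/(2R)$. Changing $R$ neurons moves each field by at most $\epsilon/2$, which is less than the margin. Eq.~\ref{eq:count} gives
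\[
C\le pa(2+\omega)^2+\epsilon^{-2}(L+2R)\min\{\sqrt p,pa\}+2(2+\omega)/N .
\]
To simplify this, note that $\omega^2\le9.1\ln(1/a)$, $L\le1+2\omega^2$, $2(2+\omega)\le5+\omega^2$, $\epsilon^{-2}\ge256$ and $1/N\le\min\{\sqrt p,pa\}$. We arrive at the second result.

\begin{theorem}\label{thm:attr}
Let $0<\epsilon\le1/16$ and $R\ge1$. For any $p$ patterns obeying Eq.~\ref{eq:sparse}, one can remove at most $\epsilon^{-2}Rp\ln(1+aN)$ neurons and store the patterns with symmetric weights, a common threshold, and
\begin{equation}
C\le pa\,(2+\omega)^2+20\,\epsilon^{-2}\left(R+\ln\frac1a\right)\min\{\sqrt p,\;pa\}. \label{eq:attr}
\end{equation}
Every state within Hamming distance $R$ of a pattern reaches that pattern once each neuron has been updated, in parallel or in any order.
\end{theorem}

The last sentence holds because, within distance $R$ of a pattern, every update sets a neuron to its correct value, so the distance never grows.

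Now let $p\to\infty$ at fixed $a$, with $p\ln N/N\to0$. Take $\epsilon\to0$ and $R\to\infty$ so slowly that $\epsilon^{-2}R\max\{p\ln N/N,\,p^{-1/2}\}\to0$. A vanishing fraction of the neurons is removed, the basins have diverging radius, and for every sequence of pattern sets
\begin{equation}
\liminf\alpha\ \ge\ \frac{1}{a\big(2+\sqrt{2\ln(1/a)}\big)^2}\ \sim\ \frac1{2a\ln(1/a)}\qquad(a\to0). \label{eq:gardner}
\end{equation}
The right-hand side is Gardner's capacity. The bound itself exceeds $3.9$ at $a=10^{-2}$ and $30$ at $a=10^{-3}$.

\subsection{Pruning with a local rule}

Lemma \ref{lem:round} makes a global choice. If a factor of order $\ln(pN)$ is accepted in place of $\ln(1/a)$, every step becomes local and recall from half of a pattern is gained.

The matrix $V$ is the limit of an error-correcting Hebbian rule of the kind studied in \cite{diederich}, with a decay term:
\begin{equation}
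\dot V_{ij}=\sum_\mu\Big(\xi_i^\mu-\sum_kV_{ik}\xi_k^\mu\Big)\xi_j^\mu-V_{ij}.
\end{equation}
Indeed, this reads $\dot V=S-V(I+S)$. The removal of a neuron is decided by its own self-weight.

Assume $pN\ge3$ and set $\ell=\ln(pN)$, $\eta=1/40$ and $u=\eta^2/\ell$. Let $W$ be the matrix of Eq.~\ref{eq:W}, and delete its entries with $|W_{ij}|\le\eta/(aN)$. Keep each other pair $\{i,j\}$ independently with probability $\pi_{ij}=\min\{1,aNW_{ij}^2/u\}$, and give it the weight $W_{ij}/\pi_{ij}$. The expected connectivity is at most $pa/u$.

Present a cue in which each active neuron of $\xi^\mu$ is kept independently with probability $\rho\in[1/2,1]$. The mean of $h_i$ is within $\sqrt u+u+\eta\le3\eta$ of $\rho\,\xi_i^\mu$. The field is a sum of independent terms, each of modulus at most $\eta/\ell$. Their second moments add up to at most
\[
\sum_j\xi_j^\mu\Big(\frac u{aN}+W_{ij}^2\Big)\le2u .
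\]
Using $e^y\le1+y+y^2$ for $|y|\le1$, we get $\mathbb E\exp[\pm(\ell/\eta)(h_i-\mathbb Eh_i)]\le e^{2\ell}$. A deviation of $6\eta$ or more thus has probability at most $2e^{-4\ell}$. Otherwise $|h_i-\rho\,\xi_i^\mu|<9\eta<1/4$, and the threshold $U=1/4$ gives the right output. A union bound over $i$ and $\mu$, for the given $\rho$ and for $\rho=1$, yields the third result.

\begin{theorem}\label{thm:local}
For any $p$ patterns obeying Eq.~\ref{eq:sparse}, with $pN\ge3$, this procedure removes at most $1600\,p\ln(pN)\ln(1+aN)$ neurons and gives symmetric weights with $\mathbb E\,C\le1600\,pa\ln(pN)$. Draw one cue for each pattern, with $\rho\ge1/2$. With probability at least $1-4(pN)^{-3}$ over the pruning and the cues, all the patterns are stored and each is recalled exactly from its cue in one parallel step.
\end{theorem}

The same calculation applies if $\rho$ is the probability that a synapse survives random damage. With the same probability, all the patterns then remain fixed points.

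\subsection{Limits on what can be stored}
\label{limits}

We use the counting theorem of \cite{cover}: threshold functions of $d$ real inputs realize at most $2\sum_{l\le d}\binom{n-1}{l}$ labelings of any $n$ points.

\paragraph{The wiring must depend on the patterns, and $p$ must be $O(N)$.}
Let $1/a$ be an integer dividing $N$ and $p$, and put $n=pa\ge2$. Fix any wiring without self-connections, with in-degrees $C_i$ of mean $C$. Split the neurons at random into $1/a$ modules of equal size, and assign $n$ patterns to each module. In these patterns the neurons of the module fire independently with probability $1/2$, and all other neurons are silent. Eq.~\ref{eq:sparse} holds.

The number $d_i$ of inputs that neuron $i$ receives from its own module has mean at most $aC_i$. It exceeds $(n-1)/4$ with probability at most $4aC_i/(n-1)$. If it does not, condition on the responses of the other neurons. By Cover's theorem and Hoeffding's inequality, the $n$ random responses of neuron $i$ are a threshold function of its inputs with probability at most $e^{-(n-1)/8}$. Hence, for some set of patterns, the fraction of neurons that can be made correct by any weights and thresholds is at most
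\begin{equation}
\frac{4aC}{pa-1}+e^{-(pa-1)/8}.
\end{equation}
Removing neurons only removes inputs, so it does not help.

For large $pa$, keeping half of the neurons thus requires $C\ge(1-o(1))\,p/8$ on any wiring fixed in advance, although every neuron has expected popularity $a/2$. For exact storage on such a wiring, Eq.~\ref{eq:kropff} cannot be extended to dependent neurons by any learning rule. Applying the same bound to the complete wiring shows that, when $p\gg N$ and $pa\gg1$, some pattern sets can be stored only on a vanishing fraction of the neurons.

\paragraph{Neurons must be removed.}
Take one silent pattern and $p-1$ patterns that each activate a single, different neuron. Each of these neurons has the same input in its own pattern as in the silent one, so it must be removed. The number $p$ in Theorem \ref{thm:fixed} is therefore optimal to within one.

Now give each of the $p-1$ patterns $2R$ neurons of its own, assuming $2R\le aN$ and $2Rp\le N$. If any of these neurons remains, some state is within distance $R$ of two distinct patterns. So $2R(p-1)$ neurons must be removed. At fixed $\epsilon$, the removal in Theorem \ref{thm:attr} is optimal up to a factor of order $\ln(1+aN)$.

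\paragraph{The cost of correcting errors has the right order.}
Let $q$ be a prime and $k\le q$. Index the patterns by pairs $(s,t)$, where $t\in\mathbb F_q$ and $s$ runs over $k$ fixed elements of $\mathbb F_q$. Index the neurons by the polynomials $\varphi$ of degree at most $2$ over $\mathbb F_q$, and let $\varphi$ fire in $(s,t)$ when $\varphi(s)=t$. Then $p=kq$, $N=q^3$ and $a=1/q$. Each neuron fires in $k$ patterns, and two neurons fire together in at most two.

Consider any remaining neuron of a network that corrects $R$ errors in one parallel step, and let $d$ be its in-degree. If a pattern activates at most $R$ of its inputs, these can all be silenced, so the response to a silent input must equal the response in that pattern. There are therefore two possibilities.
\begin{itemize}
\item All the $k$ patterns in which the neuron fires activate more than $R$ of its inputs. Then $2d>kR$.
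\item All the $(q-1)k$ patterns in which it is silent activate more than $R$ of its inputs. Then $kd>(q-1)kR$.
\end{itemize}
In both cases
\begin{equation}
d>\tfrac12Rk=\tfrac12R\min\{\sqrt p,\;pa\}.
\end{equation}
For $k=q$ these patterns also obey Eq.~\ref{eq:sparse} for every $a\ge p^{-1/2}$, and the bound is unchanged. So the term $R\min\{\sqrt p,pa\}$ of Eq.~\ref{eq:attr} is needed. For $a=1/q$ and $\ln q\le R\ll q/\ln q$, Theorem \ref{thm:attr} with $\epsilon=1/16$ removes $o(N)$ neurons and gives $C=O(paR)$. In that range, the worst-case connectivity for one-step correction on most of the neurons is exactly of order $paR$.

\paragraph{The leading term is optimal up to its logarithm.}
Fix $a$, let $p\le N\le p/a^2$ with $p\to\infty$, and draw all the $\xi_i^\mu$ independently with mean $a/2$. By the Chernoff bound, with probability tending to one Eq.~\ref{eq:sparse} holds and every neuron fires in at least $pa/4$ patterns. A given response vector with that many ones has probability at most $(a/2)^{pa/4}$.

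Given the other neurons, the number of response vectors that neuron $i$ can produce from $d=\lfloor pa/100\rfloor$ freely chosen inputs is at most
\[
\binom Nd\cdot2\sum_{l\le d}\binom{p-1}l\le2\left(\frac{e^2Np}{d^2}\right)^d\le2\left(\frac{10^4e^2}{a^4}\right)^{pa/100}.
\]
The product of this number and $(a/2)^{pa/4}$ is at most $2e^{-pa/20}$. By a union bound, with probability tending to one every neuron needs more than $pa/100$ inputs, even on a wiring chosen after the patterns. For $p/a\le N\le p/a^2$, Theorem \ref{thm:fixed} thus determines the worst-case connectivity to within a factor of order $\ln(e/a)$.

\section{Discussion}

We have shown that the law relating connectivity to stored information does not depend on a statistical model of the memories. Kropff \cite{kropff} predicted it for independent neurons of arbitrary popularity. Theorems \ref{thm:fixed} and \ref{thm:attr} prove it for every set of patterns, with exact retrieval and, in the sparse limit with $p\ln N\ll N$, with the constant known for independent patterns. The proof rests on two facts. The squared weights of a projector add up to at most $p$, and the noise caused by pruning depends on a pattern only through its number of active neurons.

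The network differs from that of \cite{kropff} in several ways. Its wiring is adapted to the patterns, some neurons are removed, and $p$ is at most of order $N$. Section \ref{limits} shows that a statement about all pattern sets needs each of these conditions. Removal can erase the difference between two very similar patterns, as it must in the examples given there. In addition, learning is iterative and starts from full connectivity, and $C$ is a mean over neurons whose in-degrees may differ. The results do not replace the mean field equations for one-shot learning, and they say nothing about spurious attractors. The lower-order terms are too large to give useful numbers at the size of the feature norms of \cite{mcrae}.

Two gaps remain. We do not know whether the factor $\ln(1+aN)$ in the number of removed neurons is needed. Nor do we know whether adapted wiring can always exceed Gardner's capacity, which is an optimum only for a given wiring. Our bounds leave the worst-case connectivity for fixed points between the orders $pa$ and $pa\ln(1/a)$.

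\end{document}
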